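\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\providecommand{\sym}{\operatorname{sym}}
\providecommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The first moment via the maximum principle]{The first moment of Maa{\ss} form symmetric square $L$-functions via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Balkanova's asymptotic formulas for the twisted first moment of Maa{\ss} form symmetric square $L$-functions, with smaller error terms. The remainder is estimated to the right of $\Re s=1$ and carried to the critical line by the maximum principle. The proof needs no hypergeometric functions, no analytic continuation of Zagier's $L$-series and no subconvexity bounds for these series.
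\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix an orthonormal basis $\{u_j\}$ of Hecke--Maa{\ss} cusp forms for $SL_2(\mathbb{Z})$. The form $u_j$ has Laplace eigenvalue $1/4+t_j^2$ with $t_j>1$, real Hecke eigenvalues $\lambda_j(n)$, and the expansion
\[
u_j(x+iy)=\rho_j(1)\sqrt{y}\sum_{n\neq0}\lambda_j(n)K_{it_j}(2\pi|n|y)e(nx),\qquad e(x):=e^{2\pi ix}.
\]
Put $\alpha_j:=|\rho_j(1)|^2/\cosh(\pi t_j)$, and let $L(\sym^2u_j,s)$ be the entire function which equals $\zeta(2s)\sum_{n\geq1}\lambda_j(n^2)n^{-s}$ for $\Re s>1$. Our subject is the moment
\[
\M_1(l,s):=\sum_j\omega(t_j)\alpha_j\lambda_j(l^2)L(\sym^2u_j,s),
\]
where $l$ is a positive integer and
\begin{equation}\label{omega}
\omega(r)=\omega_{T,G}(r):=\frac{1}{G\sqrt{\pi}}\int_T^{2T}e^{-(r-K)^2/G^2}dK.
\end{equation}

Let $\chi(s):=2(2\pi)^{s-1}\Gamma(1-s)\sin(\pi s/2)$, so that $\zeta(s)=\chi(s)\zeta(1-s)$, and let $\tau_{ir}(n):=\sum_{ab=n}(a/b)^{ir}$. For real $r$ set
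\begin{align*}
X(s,r)&:=\chi(s)\chi(s+2ir)\chi(s-2ir),\\
P(s,r)&:=\zeta(2s)l^{-s}+X(s,r)\zeta(2-2s)l^{s-1},\\
E(s,r)&:=\tau_{ir}(l^2)\frac{\zeta(s)\zeta(s+2ir)\zeta(s-2ir)}{|\zeta(1+2ir)|^2}.
\end{align*}
Since $X(1/2,r)=1$, the function $P$ is regular at $s=1/2$. The main term and the contribution of the continuous spectrum are
\begin{align*}
MT(l,s)&:=\frac{2}{\pi^2}\int_{-\infty}^{\infty}r\omega(r)\tanh(\pi r)P(s,r)\,dr,\\
CT(l,s)&:=\frac{2}{\pi}\int_{-\infty}^{\infty}\omega(r)E(s,r)\,dr.
\end{align*}

\begin{thm}\label{thm line}
Let $T^{\epsilon}<G<T^{1-\epsilon}$, $s=1/2+it$, $|t|\leq T/G$ and $l\leq G^2/\log^3T$. Then for every $A>0$
\begin{equation}\label{main1}
\M_1(l,s)=MT(l,s)-CT(l,s)+O(T^{-A}).
\end{equation}
In particular,
\begin{equation}\label{main1b}
\M_1(l,s)=MT(l,s)+O\left(T(1+|t|)^{13/84+\epsilon}l^{\epsilon}\log^3T\right).
\end{equation}
\end{thm}

\begin{thm}\label{thm point}
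Let $T^{\epsilon}<G<T^{1-\epsilon}$ and $\psi=\Gamma'/\Gamma$. For all $l\geq1$
\begin{multline}\label{main2}
\M_1(l,1/2)=\frac{2}{\pi^2l^{1/2}}\int_{-\infty}^{\infty}r\omega(r)\tanh(\pi r)\biggl(\frac32\gamma-\frac{\pi}{4}-\log l-\frac32\log(2\pi)\\
+\frac{\psi(1/4+ir)+\psi(1/4-ir)}{2}\biggr)dr-CT(l,1/2)+O(Tl^{3/4+\epsilon}),
\end{multline}
and $CT(l,1/2)\ll Tl^{\epsilon}\log^3T$.
\end{thm}

These results sharpen Theorems 1.1 and 1.2 of Balkanova \cite{B}, which followed work of Ng \cite{Ng} and Tang \cite{T} at the central point. In \cite{B} the first theorem is stated for $|t|\ll T^{1-\epsilon}/G$ and $l\ll G^2T^{-\epsilon}$, with the additional error $T(1+|t|)^{1/6+\epsilon}l^{5/6+\epsilon}$ in \eqref{main1b}. The second is stated with the error $Tl^{5/6+\epsilon}$.

\begin{rem}
The statements printed in the December 2019 version of \cite{B} need three corrections, which are built into ours. A factor $(2l)^{s-1}$ is missing from the second main term on the critical line. A factor $2$ is missing from the main term at the central point. Finally, $CT(l,1/2)$ is omitted, although for $l=1$ it is not $O(T)$; it is absorbed by our error term once $l\geq\log^4T$. We justify these corrections in Section \ref{sec:compare}.
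\end{rem}

The proof in \cite{B} continues an explicit formula to the critical line. There the remainder is a sum of Zagier's $L$-series against hypergeometric integrals. The integrals are analysed in several separate ranges, and the $L$-series are bounded by the subconvexity theorems of Conrey and Iwaniec \cite{CI} and Young \cite{Y}. The later papers \cite{BF2,BF3} also start from that formula.

We never continue the explicit formula past $\Re s=1$. On a line $\Re s=1+\eta$ Zagier's series are bounded, and the remainder is a single elementary integral. It is about $l/G$ at most, and it is negligible for $l\leq G^2/\log^3T$. A function which is negligible on one side of a strip and polynomially bounded within it is negligible in the middle, and this gives Theorem \ref{thm line}. For Theorem \ref{thm point} we split $\omega$ into pieces living at the scales $H=G,2G,4G,\ldots$ For each piece the bound is about $l/H$ on the right of the strip and trivially about $T^2l^{1/2}H$ on the left. The geometric mean is $Tl^{3/4}$.

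Several ingredients are not new. Our Theorem \ref{thm explicit} is a version of Zagier's identity \cite{Z1,Z2}. We obtain it from a trace formula, as in \cite{BF1,B}, and the computation \eqref{ack} can also be found in \cite{DW}. The Mehler--Sonine integral is used in \cite{B} for one range of the remainder. Moving an estimate between vertical lines by convexity is a classical device; see \cite{HB} for its use with moments of $\zeta(s)$. Our contribution is to apply it to the remainder of this moment, together with the splitting of $\omega$ and a test function whose Bessel transform is elementary.

Section \ref{sec:prelim} lists the standard facts we use and derives some crude bounds. Section \ref{sec:explicit} contains the explicit formula for $1<\Re s<2$, and Section \ref{sec:proof} the proofs of both theorems.

\section{Preliminary results}\label{sec:prelim}

We write $s=\sigma+it$, fix $0<\epsilon<1/2$, and put $\eta:=\epsilon^2/5<1/20$. The parameter $T$ is large in terms of $\epsilon$, and $A>0$ is arbitrary. Implied constants may depend on $\epsilon$ and $A$.

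We need the following facts on $\zeta(s)$, for which see \cite{Tit}. For $-\eta\leq\sigma\leq1+\eta$ and $|s-1|\geq1/4$, both $\zeta(s)$ and $\chi(s)$ are $O((1+|t|)^{1/2+\eta})$. Moreover,
\begin{equation}\label{zeta facts}
\frac{1}{\zeta(1+it)}\ll\log(2+|t|),\qquad \int_0^Y|\zeta(1/2+it)|^2dt\ll Y\log Y\quad(Y\geq2),
\end{equation}
and $\zeta(2s)\sum_n\tau_{ir}(n^2)n^{-s}=\zeta(s)\zeta(s+2ir)\zeta(s-2ir)$ for $\sigma>1$.

Put $\langle x\rangle^z:=\sgn(x)|x|^z$. A sum over $\mathbb{Z}$ means the limit of its symmetric partial sums. Hurwitz's formula \cite[Eq.~25.11.9]{HMF} for $\zeta(2-s,x)-\zeta(2-s,1-x)$ reads
\begin{equation}\label{Hurwitz}
\sum_{n\geq1}n^{1-s}\sin(2\pi nx)=\frac{(1-s)\chi(s)}{4\pi}\sum_{m\in\mathbb{Z}}\langle x-m\rangle^{s-2}
\end{equation}
for $1<\sigma<2$ and real $x\notin\mathbb{Z}$.

The function $L(\sym^2u_j,s)$ is entire of finite order and equals $X(s,t_j)L(\sym^2u_j,1-s)$; see \cite{GJ}. The Hecke relations give $\lambda_j(n^2)=\sum_{d|n}\mu(n/d)\lambda_j(d)^2$, and $\sum_{n\leq x}\lambda_j(n)^2\ll t_j^{\eta}x$ by \cite[Lemma 1]{I}. Hence
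\begin{equation}\label{Hecke}
|\lambda_j(n^2)|\leq\sum_{d|n}\lambda_j(d)^2,\qquad \sum_{n\geq1}\frac{|\lambda_j(n^2)|}{n^{\sigma}}\ll_{\sigma}t_j^{\eta}\quad(\sigma>1).
\end{equation}

\begin{lem}\label{lem convexity}
Let $-\eta\leq\sigma\leq1+\eta$. Then $L(\sym^2u_j,s)\ll(1+|t|)^2t_j^{1+3\eta}$. If $r$ is real and $|s-1\pm2ir|\geq1/4$ for both signs, then
\[
|(s-1)E(s,r)|+|(s-1)P(s,r)|\ll(1+|t|)^4(1+|r|)^{1+3\eta}l^{\eta}.
\]
\end{lem}
\begin{proof}
The first estimate is the convexity bound. It holds for $\sigma=1+\eta$ by \eqref{Hecke}, for $\sigma=-\eta$ by the functional equation, and in between by the Phragm\'en--Lindel\"of principle. For the second we bound each factor separately when $|s-1/2|\geq1/4$, and use the maximum principle in the remaining disc.
\end{proof}

The Kloosterman sum $S(m,n;c):=\sum_{a\bar a\equiv1\ (c)}e((am+\bar an)/c)$ obeys Weil's bound $|S(m,n;c)|\leq\tau_0(c)(m,n,c)^{1/2}c^{1/2}$. The Kuznetsov formula \cite{K} states that if $h$ is even, holomorphic and $O((1+|r|)^{-3})$ in $|\Im r|\leq3/4$, then
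\begin{multline}\label{Kuz}
\sum_j\alpha_j\lambda_j(m)\lambda_j(n)h(t_j)+\frac{2}{\pi}\int_0^{\infty}\frac{\tau_{ir}(m)\tau_{ir}(n)}{|\zeta(1+2ir)|^2}h(r)\,dr\\
=\frac{\delta_{m,n}}{\pi^2}\int_{-\infty}^{\infty}rh(r)\tanh(\pi r)\,dr+\sum_{c\geq1}\frac{S(m,n;c)}{c}\phi\left(\frac{4\pi\sqrt{mn}}{c}\right),
\end{multline}
where
\[
\phi(x):=\frac{2i}{\pi}\int_{-\infty}^{\infty}J_{2ir}(x)\frac{rh(r)}{\cosh(\pi r)}\,dr.
\]

For the rest of this section let $G\geq1$, and allow any compact interval $I\subset[1,\infty)$ in place of $[T,2T]$ in \eqref{omega}. We always take
\[
h(r):=(\omega(r)-\omega(-r))\coth(\pi r).
\]
This function is even and holomorphic in $|\Im r|<1$, and it is admissible in \eqref{Kuz}. The factor $\coth(\pi r)$ serves to cancel $\tanh(\pi r)$. We also put
\begin{equation}\label{f}
f(u):=\int_{-\infty}^{\infty}\omega(r)\sin(2ru)\,dr=e^{-G^2u^2}\int_I\sin(2Ku)\,dK.
\end{equation}

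\begin{lem}
For $x>0$
\begin{equation}\label{phi}
\begin{split}
\phi(x)&=\frac{4}{\pi^2}\int_0^{\infty}f'(u)\cos(x\cosh u)\,du\\
&=\frac{4x}{\pi^2}\int_0^{\infty}f(u)\sin(x\cosh u)\sinh u\,du.
\end{split}
\end{equation}
\end{lem}
\begin{proof}
By the Mehler--Sonine formula \cite[Eq.~10.9.8]{HMF},
\[
J_{2ir}(x)-J_{-2ir}(x)=-\frac{4i}{\pi}\sinh(\pi r)\int_0^{\infty}\cos(x\cosh u)\cos(2ru)\,du.
\]
Partial integration shows that the range $u>U$ contributes $O((1+|r|)/(x\sinh U))$ to the integral, so we may integrate over $r$ first. Since $\int_{-\infty}^{\infty}rh(r)\tanh(\pi r)\cos(2ru)\,dr=f'(u)$, we get the first equality. The second follows on integrating by parts.
\end{proof}

\begin{lem}\label{lem local}
For $N\geq1$ we have $\sum_{N\leq t_j\leq N+1}\alpha_j|\lambda_j(l^2)|\ll Nl^{1/2+3\eta}$.
\end{lem}
\begin{proof}
Take $I=[N,N+1]$ and $G=1$. Then $h\geq0$ on $\mathbb{R}$ and $h\gg1$ on $I$. By \eqref{f} and \eqref{phi} we have $\phi(x)\ll N\min(1,x)\leq Nx^{1/2+\eta}$. Positivity in \eqref{Kuz} and Weil's bound give
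\[
\sum_{t_j\in I}\alpha_j\lambda_j(d)^2\ll N+Nd^{1/2+\eta}\sum_{c\geq1}\frac{\tau_0(c)(d,c)^{1/2}}{c^{1+\eta}}\ll Nd^{1/2+2\eta}.
\]
Now sum over $d\mid l$ and use \eqref{Hecke}.
\end{proof}

\section{Explicit formula}\label{sec:explicit}

From here on $I=[T,2T]$. For $k\in\mathbb{Z}$ and $\sigma>1$ let
\[
a_c(k):=\frac1c\sum_{n\bmod c}S(l^2,n^2;c)e\left(\frac{nk}{c}\right),\qquad Z_k(s):=\zeta(2s)\sum_{c\geq1}\frac{a_c(k)}{c^s}.
\]
Both are even in $k$. The function $Z_k(s)$ is Zagier's series $\mathscr{L}_{k^2-4l^2}(s)$, but the next lemma is all that we need to know about it.

\begin{lem}\label{lem arithmetic}
For $\sigma>1$ we have $\sum_c\max_k|a_c(k)|c^{-\sigma}\ll_{\sigma}1$, uniformly in $l$, and $Z_{2l}(s)=\zeta(2s-1)$.
\end{lem}
\begin{proof}
Let $\nu_k(d)$ count the roots of $x^2+kx+l^2$ modulo $d$. Open the Kloosterman sum, substitute $n=ax$, and evaluate the resulting Ramanujan sum:
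\begin{equation}\label{ack}
a_c(k)=\frac1c\sum_{x\bmod c}\ \sum_{\substack{a\bmod c\\(a,c)=1}}e\left(\frac{a(x^2+kx+l^2)}{c}\right)=\sum_{d|c}\mu\left(\frac cd\right)\nu_k(d).
\end{equation}
The function $\nu_k$ is multiplicative. If $x$ and $x'$ are roots modulo $p^m$, then $p^m$ divides $(x-x')(x+x'+k)$, so $p^{\lceil m/2\rceil}$ divides one of the two factors. Hence $\nu_k(p^m)\leq2p^{\lfloor m/2\rfloor}$. The first claim follows, because $\prod_p(1+2\sum_{m\geq1}p^{\lfloor m/2\rfloor-m\sigma})$ converges. For $k=2l$ the polynomial is $(x+l)^2$, so $\nu_{2l}(p^m)=p^{\lfloor m/2\rfloor}$ and $\sum_d\nu_{2l}(d)d^{-s}=\zeta(s)\zeta(2s-1)/\zeta(2s)$.
\end{proof}

For $1<\sigma<2$ and non-integral $y>2l$ define
\[
\Phi_s(y):=\sum_{k\in\mathbb{Z},\ k\neq2l}Z_k(s)\langle y-k\rangle^{s-2},
\]
and let $\Delta(y)$ be the distance from $y$ to $\mathbb{Z}\setminus\{2l\}$.

\begin{lem}\label{lem Phi}
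Locally uniformly in $1<\sigma<2$,
\begin{equation}\label{Phi real}
\Phi_s(y)\ll|s|y^{\sigma-1}+\Delta(y)^{\sigma-2}.
\end{equation}
Moreover, $\Phi_s$ extends holomorphically from $2l<y\leq2l+1/2$ to the disc $|y-2l|\leq1/2$, where
\begin{equation}\label{Phi complex}
\Phi_s(y)\ll|s|l^{\sigma-1}\exp(O(|t\,\Im y|)).
\end{equation}
\end{lem}
\begin{proof}
We have $Z_k(s)\ll1$. The terms with $|k|\leq2y$ are $O(y^{\sigma-1}+\Delta(y)^{\sigma-2})$ in total. For $k>2y$ we combine $k$ with $-k$ and use
\[
(k+y)^{s-2}-(k-y)^{s-2}=(s-2)y\int_{-1}^{1}(k+vy)^{s-3}dv\ll|s|yk^{\sigma-3}.
\]
This proves \eqref{Phi real}. In the disc we read $\langle y-k\rangle^{s-2}$ as $(y-k)^{s-2}$ for $k<2l$ and as $-(k-y)^{s-2}$ for $k>2l$, and we combine the terms with $|k|>5l$. Every base which occurs has real part at least $1/2$, and so has argument $O(|\Im y|)$. The same estimates therefore give \eqref{Phi complex}.
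\end{proof}

In all integrals below, $u$ and $y$ are related by $y=2l\cosh u$, with $u>0$ when $y>2l$. Put
\[
D(s):=\int_0^{\infty}f'(u)(2\cosh u-2)^{s-1}du,\qquad \Sigma(s):=\int_{2l}^{\infty}f(u)\Phi_s(y)\,dy.
\]

\begin{thm}\label{thm explicit}
For $1<\sigma<2$
\begin{multline}\label{explicit}
\sum_jh(t_j)\alpha_j\lambda_j(l^2)L(\sym^2u_j,s)+\frac2\pi\int_0^{\infty}h(r)E(s,r)\,dr\\
=\frac{2}{\pi^2}\biggl(\frac{\zeta(2s)}{l^s}\int_{-\infty}^{\infty}r\omega(r)\,dr+\frac{\chi(s)\zeta(2s-1)}{l^{1-s}}D(s)+(1-s)\chi(s)\Sigma(s)\biggr).
\end{multline}
\end{thm}
\begin{proof}
In this proof $T$, $G$ and $l$ are fixed. Note that $f(u)$ decays faster than any power of $y$. By \eqref{Hecke}, \eqref{Phi real} and Lemma \ref{lem local}, both sides are holomorphic in $1<\sigma<2$. We may therefore assume that $3/2<\sigma<2$.

Apply \eqref{Kuz} to the pair $(l^2,n^2)$, multiply by $\zeta(2s)n^{-s}$ and sum over $n\geq1$. The double sum over $n$ and $c$ converges absolutely, by Weil's bound and the estimate $\phi(x)\ll\min(1,x)\leq x^{\beta}$ with $1/2<\beta<\sigma-1$. The spectral side gives the left-hand side of \eqref{explicit}, and the diagonal gives the first term on the right.

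By \eqref{phi}, and by Fourier inversion for the even function $a_c$,
\[
S(l^2,n^2;c)\,\phi\left(\frac{4\pi ln}{c}\right)=\frac{8n}{\pi c}\sum_{k\bmod c}a_c(k)\int_{2l}^{\infty}f(u)\sin\frac{2\pi n(y-k)}{c}\,dy.
\]
Since $\sigma>3/2$, the Fourier series in \eqref{Hurwitz} converges in $L^2(\mathbb{R}/\mathbb{Z})$. We may thus sum over $n$ under the integral sign, which gives
\begin{multline*}
\sum_{n\geq1}\frac{S(l^2,n^2;c)}{cn^s}\phi\left(\frac{4\pi ln}{c}\right)\\
=\frac{2(1-s)\chi(s)}{\pi^2c^s}\int_{2l}^{\infty}f(u)\sum_{k\in\mathbb{Z}}a_c(k)\langle y-k\rangle^{s-2}dy.
\end{multline*}
Multiply by $\zeta(2s)$ and sum over $c$. By Lemma \ref{lem arithmetic} and the proof of \eqref{Phi real}, everything converges absolutely once $k$ and $-k$ are combined. The terms $k\neq2l$ produce $\Sigma(s)$. The term $k=2l$ produces $D(s)$, since $Z_{2l}(s)=\zeta(2s-1)$ and partial integration gives $(1-s)\int_{2l}^{\infty}f(u)(y-2l)^{s-2}dy=l^{s-1}D(s)$.
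\end{proof}

\section{Proof of main theorems}\label{sec:proof}

The lemmas of this section hold in the wider range $T^{\eta}\leq G\leq T^{1-\eta}$. Let $W:=[T/2,3T]$. For real $r$,
\begin{equation}\label{omega sharp}
|\omega(r)-\mathbf{1}_{[T,2T]}(r)|\leq e^{-(r-T)^2/G^2}+e^{-(r-2T)^2/G^2},
\end{equation}
and $\omega(r)\ll\omega(\Re r)$ for $|\Im r|\leq1$. Consequently
\begin{equation}\label{tails}
\begin{aligned}
\omega(r)&\ll(T+|r|)^{-A}&&(\Re r\notin(T/2,3T),\ |\Im r|\leq1),\\
h(r)-\omega(r)\mathbf{1}_W(r)&\ll(T+r)^{-A}&&(r>0).
\end{aligned}
\end{equation}
Near $r=0$ the second estimate follows from the first by the maximum principle.

For a continuous function $w$ put $\|w\|:=\sum_{N\in\mathbb{Z}}\max_{[N,N+1]}|w|$ and define the remainder
\begin{multline*}
R(s;w):=\sum_{t_j\in W}w(t_j)\alpha_j\lambda_j(l^2)L(\sym^2u_j,s)\\
+\int_Ww(r)\left(\frac2\pi E(s,r)-\frac{2r}{\pi^2}P(s,r)\right)dr.
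\end{multline*}
Because $r$ is confined to $W$, the function $(s-1)R(s;w)$ is holomorphic in the rectangle $-\eta\leq\sigma\leq1+\eta$, $|t|\leq T/2$. In this rectangle Lemmas \ref{lem convexity} and \ref{lem local} give the trivial bound
\begin{equation}\label{trivial}
(s-1)R(s;w)\ll(1+|t|)^4T^{2+3\eta}l^{1/2+3\eta}\|w\|.
\end{equation}
The same two lemmas and \eqref{tails} show that for $\sigma=1/2$ and $|t|\leq T/2$
\begin{equation}\label{reduction}
\M_1(l,s)+CT(l,s)-MT(l,s)=R(s;\omega)+O(l^{1/2+3\eta}T^{-A}).
\end{equation}
So we have to bound $R(s;\omega)$. We begin on the right side of the rectangle.

\begin{lem}\label{lem RSigma}
For $\sigma=1+\eta$ and $|t|\leq T/2$ we have
\[
R(s;\omega)=\frac{2}{\pi^2}(1-s)\chi(s)\Sigma(s)+O(lT^{-A}).
\]
\end{lem}
\begin{proof}
By \eqref{tails} and Lemma \ref{lem local}, we may replace $h$ and $\omega$ by $\omega\mathbf{1}_W$ in the first three terms of \eqref{explicit}. It remains to show that
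\begin{equation}\label{dual}
\zeta(2s-1)D(s)=\zeta(2-2s)\int_Wr\omega(r)\chi(s+2ir)\chi(s-2ir)\,dr+O(T^{-A}).
\end{equation}
Write $f'(u)=\sum_{\pm}\int_{\Im r=\pm1}r\omega(r)e^{\pm2iru}dr$. The substitution $x=e^{-u}$ turns the integral over $u$ into Euler's beta integral:
\[
D(s)=\sum_{\pm}\int_{\Im r=\pm1}r\omega(r)B(1-s\mp2ir,2s-1)\,dr.
\]
The beta function is bounded on these lines, so we may restrict to $\Re r\in W$ by \eqref{tails}. We then move both segments to $W$. No pole is crossed, as the poles have $|\Re r|=|t|/2$. The vertical connecting pieces are negligible by \eqref{tails}, since the beta function is $O(T^{O(1)})$ there by Stirling's formula. Finally,
\[
\zeta(2s-1)\sum_{\pm}B(1-s\mp2ir,2s-1)=\frac{\zeta(2-2s)\chi(s+2ir)\chi(s-2ir)}{1-\cos(\pi s)/\cosh(2\pi r)}.
\]
Indeed, by the reflection formula on the left and the definition of $\chi$ on the right, both sides equal
\[
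\frac2\pi\zeta(2s-1)\Gamma(2s-1)\sin(\pi s)\cosh(2\pi r)\Gamma(1-s+2ir)\Gamma(1-s-2ir).
\]
For $r\in W$ the denominator is $1+O(e^{-T})$, and \eqref{dual} follows.
\end{proof}

\begin{lem}\label{lem edge}
Let $\sigma=1+\eta$ and $|t|\leq2T/G$. Then
\begin{align}
R(s;\omega)&\ll|s|^2l^{1+\eta}/G&&\text{for all }l\geq1,\label{edge1}\\
R(s;\omega)&\ll T^{-A}&&\text{for }l\leq G^2/\log^3T.\label{edge2}
\end{align}
\end{lem}
\begin{proof}
Since $\chi(s)\ll1$ on this line, Lemma \ref{lem RSigma} reduces the problem to bounding $\Sigma(s)$. By \eqref{f} we have $|f(u)|\leq e^{-G^2u^2}/u$. Observe that $\int_{2l}^{2l+Y}\Delta(y)^{\eta-1}dy\ll Y$ for every $Y>0$. Hence, in an integral against a positive decreasing function of $y$, the term $\Delta(y)^{\eta-1}$ in \eqref{Phi real} can be replaced by a constant. This gives
\begin{equation}\label{absolute}
\begin{split}
\int_{2l}^{\infty}\frac{e^{-G^2u^2/2}}{u}|\Phi_s(y)|\,dy&\ll|s|l^{1+\eta}\int_0^{\infty}e^{-G^2u^2/2}(\cosh u)^{\eta}\frac{\sinh u}{u}\,du\\
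&\ll\frac{|s|l^{1+\eta}}{G},
\end{split}
\end{equation}
which proves \eqref{edge1}.

Now let $l\leq G^2/\log^3T$, and put $U:=G^{-1}\log T$ and $V:=T^{-1}\log^2T$. For $u\geq U$ the bound for $f$ gains a factor $e^{-\frac12\log^2T}$ over the weight in \eqref{absolute}, so this range is negligible. By \eqref{f}, the rest of $\Sigma(s)$ is
\[
\frac{1}{2i}\int_T^{2T}\int_{-U}^{U}e^{2iKu}\Psi(u)\,du\,dK,
\]
where $\Psi(u):=2le^{-G^2u^2}\Phi_s(2l\cosh u)\sinh u$ is odd. In the rectangle $|\Re u|\leq U$, $0\leq\Im u\leq V$ we have
\[
|y-2l|\ll lU^2\leq1/\log T,\qquad|\Im y|\ll lUV\leq G/T.
\]
By \eqref{Phi complex}, $\Psi$ is holomorphic there and $\Psi(u)\ll|s|l^{1+\eta}e^{-G^2(\Re u)^2}$. Replace the segment $[-U,U]$ by the other three sides of the rectangle. On the vertical sides $e^{-G^2(\Re u)^2}=e^{-\log^2T}$, and on the top side $|e^{2iKu}|\leq e^{-2\log^2T}$. This proves \eqref{edge2}.
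\end{proof}

The passage to the critical line is made by the following classical lemma.

\begin{lem}\label{lem max}
Let $F$ be holomorphic in the rectangle $|\Re z|\leq1/2+\eta$, $|\Im z|\leq\log T$. Suppose that $|F|\leq b_0$ everywhere in it and $|F|\leq b_1$ on its right side. Then
\[
|F(0)|^2\ll b_0b_1+b_0^2e^{-\log^2T}.
\]
\end{lem}
\begin{proof}
Apply the maximum principle to $F(z)F(-z)e^{z^2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm line}}
Let $s=1/2+it$ be as in the theorem. Apply Lemma \ref{lem max} to $F(z)=(s+z-1)R(s+z;\omega)$, noting that $|t|+\log T\leq2T/G$. We can take $b_0=T^{O(1)}$ by \eqref{trivial}, and $b_1\ll T^{-A}$ for every $A$ by \eqref{edge2}. Thus $R(s;\omega)\ll T^{-A}$ for every $A$, and \eqref{reduction} gives \eqref{main1}.

By \eqref{zeta facts}, \eqref{tails} and the Cauchy--Schwarz inequality, for all $l\geq1$ and $|t|\leq T$,
\begin{equation}\label{CT}
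CT(l,s)\ll|\zeta(s)|\,\tau_0(l^2)\,T\log^3T.
\end{equation}
Inserting Bourgain's bound $\zeta(s)\ll(1+|t|)^{13/84+\epsilon}$ from \cite{Bo}, which is used nowhere else, we obtain \eqref{main1b}. \qed

\subsection{Proof of Theorem \ref{thm point}}
The bound for $CT(l,1/2)$ is contained in \eqref{CT}. Next, the Laurent expansion of $\zeta$ gives
\[
l^{1/2}P(1/2,r)=2\gamma-\log l-\frac12\frac{\partial X}{\partial s}(1/2,r).
\]
From $\chi(s)=\pi^{s-1/2}\Gamma((1-s)/2)/\Gamma(s/2)$ we get
\[
\frac{\partial X}{\partial s}(1/2,r)=3\log\pi-\psi(1/4)-\psi(1/4+ir)-\psi(1/4-ir).
\]
As $\psi(1/4)=-\gamma-\pi/2-3\log2$, the first term on the right of \eqref{main2} is $MT(l,1/2)$. In view of Theorem \ref{thm line} and \eqref{reduction}, it remains to prove that $R(1/2;\omega)\ll Tl^{3/4+\epsilon}$ when $l>G^2/\log^3T$. In this range $l>T^{\epsilon}$.

Let $G_k:=2^kG$, and let $n$ be the largest integer with $G_n\leq T^{1-\eta}$. Write $\omega=w_0+\dots+w_n$, where
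\[
w_k:=\omega_{T,G_k}-\omega_{T,G_{k+1}}\quad(0\leq k<n),\qquad w_n:=\omega_{T,G_n}.
\]
By \eqref{omega sharp} we have $\|w_k\|\ll G_k$ for $k<n$, and $\|w_n\|\ll T\ll T^{\eta}G_n$. Apply Lemma \ref{lem max} to $F(z)=(z-1/2)R(1/2+z;w_k)$. Since $R$ is linear in $w$, estimates \eqref{trivial} and \eqref{edge1} allow
\[
b_0\ll T^{2+4\eta}l^{1/2+3\eta}G_k\log^4T,\qquad b_1\ll l^{1+\eta}G_k^{-1}\log^3T.
\]
The scale $G_k$ cancels in $b_0b_1$, and $b_0^2e^{-\log^2T}\ll l^{1+6\eta}$. Therefore $|R(1/2;w_k)|^2\ll T^{2+5\eta}l^{3/2+4\eta}$. Summing over the $O(\log T)$ values of $k$, we find that
\[
R(1/2;\omega)\ll T^{1+3\eta}l^{3/4+2\eta}\leq Tl^{3/4+\epsilon},
\]
because $T<l^{1/\epsilon}$ and $\eta=\epsilon^2/5$. \qed

\subsection{Comparison with the original statements}\label{sec:compare}
We now justify the remark in the introduction. Nothing here is used in the proofs above.

The first summand of the main term \cite[(4.8)]{B} is the first summand of $MT(l,s)$. The second comes from the term $n=2l$ of \cite[Lemma 3.2]{B}, which carries the factor $n^{s-1}=(2l)^{s-1}$. This factor is left out of \cite[(4.8)]{B}, though it is present in the proof of \cite[Theorem 3.7]{B}. By the reflection formula, the product of the sine and the Gamma quotient in \cite[(4.8)]{B} equals
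\[
\pi^{1-2s}\cos(\pi s/2+i\pi r)\chi(s+2ir)\chi(s-2ir).
\]
Only the odd part $-i\sin(\pi s/2)\sinh(\pi r)$ of the cosine survives the integration. Moreover, $\Gamma(s-1/2)\zeta(2s-1)=\pi^{2s-3/2}\Gamma(1-s)\zeta(2-2s)$. Hence, with the factor restored, \cite[(4.8)]{B} is exactly $MT(l,s)$.

The constant $2/\pi^2$ in \eqref{main2} is also the one given by \cite[Theorem 3.7]{B} for the even weight $\omega(r)+\omega(-r)$.

Finally, let $l=1$. Then $E(1/2,r)$ has constant sign, $\omega$ is positive, and $\omega\gg1$ on $[T,2T]$. Ramachandra \cite[Theorem 1]{R} proved that $\int_Y^{2Y}|\zeta(1/2+it)|\,dt\gg Y(\log Y)^{1/4}$, and $\int_Y^{2Y}|\zeta(1+it)|^2dt\ll Y$ is classical. The Cauchy--Schwarz inequality gives $|CT(1,1/2)|\gg T(\log T)^{1/2}$. By \eqref{main1}, the difference $\M_1(1,1/2)-MT(1,1/2)$ is therefore not $O(T)$, and the term $CT$ cannot be dropped from Theorem \ref{thm point}.

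\end{document}
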